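\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\N{\mathbb N}
\def\R{\mathbb R}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\def\HH{\mathcal H}
\def\II{\mathcal I}
\def\JJ{\mathcal J}
\def\LL{\mathcal L}
\def\NN{\mathcal N}
\def\CC{\mathcal C}
\def\dimh{\dim_{\rm H}}
\def\dimp{\dim_{\rm P}}
\def\wt{\widetilde}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{que}{Question}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Exact size of intersections with dynamical covering sets]{The Exact Size of the Intersection of Dynamical Covering Sets with Fractals}
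\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E(x)$ be the set of points lying in infinitely many of the balls $B(T^nx,\ell_n)$. For exponentially mixing systems with an Ahlfors regular measure, Hu, Li and Xiao bounded $\dimh(E(x)\cap G)$ in terms of the Hausdorff and packing dimensions of $G$. We determine this dimension for every analytic set $G$, as the critical exponent of a series of Hausdorff contents. The formula needs only super-polynomial decay of correlations. It holds for doubling measures with arbitrary radii, and for arbitrary measures with polynomial radii. For independent centres we find the exact Hausdorff measure of the intersection, for every gauge, measure and sequence of radii. For exponentially mixing systems with a doubling measure and monotone radii the same law holds up to a logarithmic factor in the series, and this factor is optimal.
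\end{abstract}

\maketitle

\section{Introduction}

Let $(X,d)$ be a compact metric space, let $T\colon X\to X$ be a measurable map preserving a Borel probability measure $\mu$, and let $\{\ell_n\}_{n\ge1}$ be positive numbers tending to $0$. The shrinking target problem of Hill and Velani \cite{HV} fixes a point $y$ and asks which orbits enter $B(y,\ell_n)$ infinitely often (i.o.). Fan, Schmeling and Troubetzkoy \cite{FST} fixed the orbit instead, and studied the \emph{dynamical covering set}
\[
E(x)=\{y\in X\colon y\in B(T^nx,\ell_n)\ \text{i.o.}\}.
\]
They computed $\dimh E(x)$ for the doubling map, and Liao and Seuret \cite{LiSe} treated expanding Markov maps. For $\ell_n=n^{-1/\alpha}$, Daviaud \cite{Dav} proved that $\dimh E(x)=\alpha$ for super-polynomially mixing systems in $\R^d$, provided that $\alpha$ does not exceed the upper Hausdorff dimension of $\mu$.

Hu, Li and Xiao \cite{HLX} considered the part of $E(x)$ inside a given analytic set $G$. Suppose that the system is exponentially mixing, that $\mu$ is Ahlfors $s$-regular, and that $\alpha=\inf\{t\colon\sum\ell_n^t<\infty\}<s$. They proved that, for $\mu$-a.e.\ $x$, the set $E(x)$ misses $G$ if $\dimp G<s-\alpha$ and meets $G$ if $\dimh G>s-\alpha$. In the second case
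\begin{equation}\label{old}
\dimh G+\alpha-s\le\dimh(E(x)\cap G)\le\dimp G+\alpha-s .
\end{equation}
Under a regularity condition (C) on the radii, they also showed that $\dimp(E(x)\cap G)=\dimp G$ whenever $\dimp G>s-\alpha$.

For independent centres the bounds \eqref{old} appear in \cite{JJKLSX}. In that case J\"arvenp\"a\"a, Myllyoja and Seuret \cite{JMS} have since characterised, for any measure on $\R^d$, the compact sets that are hit. The dimension of the intersection with an Ahlfors regular set was found by Bugeaud and Durand \cite{BD} for independent centres, and by Hauke, Shubin, Stefanescu and Zafeiropoulos \cite{HSSZ} for lacunary and other arithmetic sequences. To our knowledge no formula was available for a general $G$, even for independent uniform centres on the circle. This leaves two questions.

\begin{que}\label{q1}
What is $\dimh(E(x)\cap G)$ for an arbitrary analytic set $G$?
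\end{que}

\begin{que}\label{q2}
In the critical cases, when is $E(x)\cap G$ nonempty, and what are its Hausdorff measure and packing dimension?
\end{que}

Throughout, $X$ is a doubling space: each ball is covered by a bounded number of balls of half the radius. Compact subsets of $\R^d$ and supports of doubling measures have this property. We scale the metric so that $\diam X<1$, and we assume $\ell_n\le1/2$, as finitely many radii play no role. Balls are open, and $F(r)$ is the open $r$-neighbourhood of $F$. We set $\dimh\varnothing=\dimp\varnothing=0$.

\begin{definition}
The measure $\mu$ is \emph{doubling} if $0<\mu(B(x,2r))\le C\mu(B(x,r))$ for all $x\in X$ and $r>0$. It is \emph{Ahlfors $s$-regular} if $\mu(B(x,r))\asymp r^s$ uniformly in $x\in X$ and $0<r<1$.
\end{definition}

\begin{definition}\label{mix}
The system is \emph{exponentially mixing} if there are $C>0$ and $0<\rho<1$ such that
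\[
|\mu(B\cap T^{-n}F)-\mu(B)\mu(F)|\le C\rho^n\mu(F)
\]
for all $n\ge1$, balls $B$ and Borel sets $F$. It is \emph{rapidly mixing} if there are $\kappa\ge0$ and Borel functions $f_{x,r}$ with $\mathbf 1_{B(x,r/2)}\le f_{x,r}\le\mathbf 1_{B(x,r)}$ such that, for every $p>0$,
\[
\Cov(f_{x,r},\,f_{y,r}\circ T^n)\le C_p\,r^{-\kappa}n^{-p}\qquad(x,y\in X,\ 0<r<1,\ n\ge1).
\]
\end{definition}

Exponential mixing implies rapid mixing: take indicator functions. So does super-polynomial decay of correlations for Lipschitz observables.

A \emph{gauge} is a continuous non-decreasing function $h\colon[0,\infty)\to[0,\infty)$ that is positive on $(0,\infty)$. Let $\HH^h_r(F)$ be the infimum of $\sum h(\diam A_i)$ over countable covers of $F$ by nonempty sets of diameter at most $r$. Thus $\HH^h_\infty$ is the Hausdorff content and $\HH^h=\sup_r\HH^h_r$ is the Hausdorff measure. We write the index $t$ for $h(r)=r^t$. The gauge $h\equiv1$, with index $0$, is allowed, and $\HH^0$ is the counting measure. For any $F\subset X$ put
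\[
a_h(F,r)=\int\HH^h_\infty\big(F\cap B(x,r)\big)\,d\mu(x),
\]
understood as an upper integral. In particular $a_0(F,r)=\mu(F(r))$.

\begin{definition}
The $\sigma$-ideals $\II_h$ and $\LL_h$ consist of the countable unions of sets $F\subset X$ satisfying, respectively,
\[
\sum_{n=1}^\infty a_h(F,\ell_n)<\infty,\qquad\qquad\sum_{n=1}^\infty\frac{a_h(F,\ell_n)}{\log(1/\ell_n)}<\infty .
\]
We set $D(G)=\inf\{t>0\colon G\in\II_t\}$. For a $\sigma$-ideal $\JJ$ we write
\[
\HH^h(G\mid\JJ)=\min_{Z\in\JJ}\HH^h(G\setminus Z),\qquad\dimp(G\mid\JJ)=\min_{Z\in\JJ}\dimp(G\setminus Z).
\]
\end{definition}

The minima are attained by the union of a minimising sequence. Our first theorem answers Question \ref{q1}.

\begin{theorem}\label{dyn1}
Let the system be rapidly mixing, and assume one of the following:
\begin{enumerate}
\item[(a)] $\mu$ is doubling;
\item[(b)] $\log n/\log(1/\ell_n)$ converges to some $\alpha\in(0,\infty)$.
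\end{enumerate}
Then for every analytic set $G\subset X$ and $\mu$-a.e.\ $x$,
\[
\dimh(E(x)\cap G)=D(G).
\]
\end{theorem}

If $\mu$ is Ahlfors $s$-regular, then $a_h(F,r)\asymp r^s\HH^h_r(F)$ by Lemma \ref{doubling}. So in the setting of \cite{HLX} the bounds \eqref{old} are replaced by the following equality.

\begin{corollary}\label{ahl}
Let the system be rapidly mixing and $\mu$ be Ahlfors $s$-regular. For every analytic set $G$ and $\mu$-a.e.\ $x$, the dimension $\dimh(E(x)\cap G)$ is the infimum of those $t>0$ for which $G$ is a countable union of sets $F$ with
\[
\sum_{n=1}^\infty\ell_n^s\,\HH^t_{\ell_n}(F)<\infty .
\]
\end{corollary}

Section \ref{homog} evaluates this for homogeneous sets. It includes an example where the two sides of \eqref{old} are $0$ and $1/3$ and the dimension is $(3-\sqrt3)/6$.

The next two theorems concern Question \ref{q2}. The choice $h\equiv1$ turns them into hitting criteria.

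\begin{theorem}\label{dyn2}
Let the system be exponentially mixing, $\mu$ be doubling and $\{\ell_n\}$ be non-increasing. For every gauge $h$, every analytic set $G$ and $\mu$-a.e.\ $x$,
\begin{gather*}
\HH^h(G\mid\LL_h)\le\HH^h(E(x)\cap G)\le\HH^h(G\mid\II_h),\\
\dimp(G\mid\LL_0)\le\dimp(E(x)\cap G)\le\dimp(G\mid\II_0).
\end{gather*}
\end{theorem}

For independent centres the upper bounds are equalities (Theorem \ref{gen1}). For dynamical systems this is false. In Section \ref{logsharp} we show that, already for the full shift, $\log(1/\ell_n)$ cannot be replaced by any function of smaller order. An exact answer therefore has to involve $T$ itself. Let $\NN_h$ consist of the countable unions of sets $F$ such that
\begin{equation}\label{null}
\lim_{N\to\infty}\HH^h_\infty\Big(F\cap\bigcup_{n\ge N}B(T^nx,\ell_n)\Big)=0\quad\text{for $\mu$-a.e.\ }x .
\end{equation}
For $h\equiv1$ this says that almost every orbit enters the targets $F(\ell_n)$ only finitely often.

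\begin{theorem}\label{dyn3}
Let the system be ergodic and $\{\ell_n\}$ be non-increasing. For every gauge $h$, every analytic set $G$ and $\mu$-a.e.\ $x$,
\[
\HH^h(E(x)\cap G)=\HH^h(G\mid\NN_h),\qquad\dimp(E(x)\cap G)=\dimp(G\mid\NN_0).
\]
\end{theorem}

\begin{remark}
Let $N_r(F)$ be the least number of sets of diameter at most $r$ that cover $F$. The bounds \eqref{old} follow from Corollary \ref{ahl} and the inequalities
\[
r^{-\beta}\HH^{t+\beta}_\infty(F)\le\HH^t_r(F)\le r^tN_r(F)\qquad(\beta\ge0).
\]
Closed balls are used in \cite{HLX}. This makes no difference in Theorems \ref{dyn1} and \ref{dyn2}, because their conclusions are unchanged when the radii are doubled (Lemma \ref{doubling} and Remark \ref{double}).
\end{remark}

Section 2 restates the results for stationary processes and adds the independent case. Sections 3 and 4 contain the proofs. Section 5 shows by examples that the logarithm is optimal and that, for processes, neither rapid mixing nor the alternative (a)--(b) can be omitted. Section 6 gives applications.

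\section{General results for stationary processes}

Let $\{\xi_n\}_{n\ge1}$ be a stationary process in $X$ whose one-dimensional distribution is $\mu$. We realise it on $X^{\N}$ and put
\[
B_n=B(\xi_n,\ell_n),\qquad U_N=\bigcup_{n\ge N}B_n,\qquad E=\bigcap_{N\ge1}U_N .
\]
The process is \emph{exponentially mixing} if
\begin{equation}\label{expmix}
|\PP(\xi_1\in B\mid H)-\mu(B)|\le C\rho^n
\end{equation}
for all $n\ge1$, balls $B$ and events $H\in\sigma(\xi_{n+1},\xi_{n+2},\dots)$ of positive probability. Rapid mixing is defined as in Definition \ref{mix}, using $\Cov(f_{x,r}(\xi_1),f_{y,r}(\xi_{1+n}))$. The ideal $\NN_h$ is defined as in \eqref{null}, using $U_N$. Theorems \ref{dyn1}--\ref{dyn3} are the case $\xi_n=T^nx$ of the two theorems below.

\begin{theorem}\label{gen1}
Let $G\subset X$ be analytic and let $h$ be a gauge. Almost surely,
\begin{equation}\label{upper}
\HH^h(E\cap G)\le\HH^h(G\mid\NN_h)\le\HH^h(G\mid\II_h),\qquad
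\dimp(E\cap G)\le\dimp(G\mid\NN_0)\le\dimp(G\mid\II_0).
\end{equation}
Moreover, almost surely,
\begin{equation}\label{lower}
\HH^h(E\cap G)\ge\HH^h(G\mid\JJ_h),\qquad\dimp(E\cap G)\ge\dimp(G\mid\JJ_0)
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(i)] the $\xi_n$ are independent, and $\JJ_h=\II_h$;
\item[(ii)] the process is exponentially mixing, $\mu$ is doubling, $\{\ell_n\}$ is non-increasing, and $\JJ_h=\LL_h$;
\item[(iii)] the process is ergodic, $\{\ell_n\}$ is non-increasing, and $\JJ_h=\NN_h$.
\end{enumerate}
\end{theorem}

Sets of $\HH^h$-measure zero belong to $\II_h$. Hence (i) contains a Borel--Cantelli lemma for Hausdorff measures, with no assumption on $\mu$ or on the radii. If $G\in\II_h$ then $\HH^h(E\cap G)=0$ almost surely, and otherwise $\HH^h(E\cap G)>0$ almost surely.

\begin{theorem}\label{gen2}
Suppose that the $\xi_n$ are independent, or that the process is rapidly mixing and {\rm(a)} or {\rm(b)} holds. Then for every analytic set $G\subset X$ we have $\dimh(E\cap G)=D(G)$ almost surely.
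\end{theorem}

We close the section with some comments on related work. For independent centres and $\ell_n=n^{-1/\alpha}$, Ekstr\"om and Persson \cite{EP} conjectured a multifractal formula for $\dimh E$. It was shown in \cite{JMS} that the conjectured value is only a lower bound, and optimal upper and lower bounds were given there. Theorem \ref{gen2} with $G=X$ gives the exact value for every $\mu$. It also shows that rapidly mixing orbits have the same value for every $\alpha$. This agreement was conjectured by Persson, as recorded in \cite{Dav}, and was proved there in the range mentioned above. For $h\equiv1$, the hitting criterion in (i) is essentially that of \cite{JMS} in another form. A series of Hausdorff contents was used by Feng, J\"arvenp\"a\"a, J\"arvenp\"a\"a and Suomala \cite{FJJS} to compute the dimension of the whole covering set on a manifold, for centres whose law is not singular.

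Several of our tools are classical. Net contents and their continuity properties can be found in \cite{Rog}. Proposition \ref{measure} combines Falconer's large intersection argument \cite{Fal} with the proof of Choquet's capacitability theorem (see \cite{Kec}). Baire category is applied to limsup sets in \cite{KPX,JJKLSX}, and the passage to analytic sets in Lemma \ref{baire} is in the spirit of Solecki \cite{Sol}. Lemma \ref{transfer} is a form of the percolation co-dimension method \cite{Per,KPX}. The main new step is Proposition \ref{key}. It applies to the net content the diminishing-returns inequality familiar from submodular optimisation \cite{NWF}.

\section{Proof of Theorem \ref{gen1}}

\subsection{A net content on a tree}

An \emph{$r$-net} of a set is a maximal subset whose points are at mutual distance at least $r$. Since $X$ is doubling, there are $M$ and $d_0$ with the following properties. A closed ball of radius $16r$ contains at most $M$ points of an $r$-net, and for $r<1$ an $r$-net has at most $Mr^{-d_0}$ points.

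Choose $X_0\subset X_1\subset\cdots$, where $X_k$ is a $2^{-k}$-net of $X$. Then $X_0$ is a single point. Form a tree whose vertices of level $k$ are the pairs $(x,k)$ with $x\in X_k$. As the parent of $(x,k+1)$ choose some $(x',k)$ with $d(x,x')<2^{-k}$. Necessarily $x'=x$ if $x\in X_k$.

Let $\Sigma$ be the compact space of infinite rays from the root. Write $|v|$ for the level of a vertex $v$, and $[v]$ for the clopen set of rays through $v$. The points along a ray converge, and the limit is within $2^{1-k}$ of the point of level $k$. This defines a continuous map $\pi\colon\Sigma\to X$. It is onto, since its image is compact and contains every $X_k$. We write $\wt A=\pi^{-1}A$.

Fix a gauge $h$ and give the vertex $v$ the weight $w(v)=h(2^{2-|v|})$. For a set $\CC$ of vertices let $w(\CC)=\sum_{v\in\CC}w(v)$. For $S\subset\Sigma$ define
\[
\phi(S)=\inf\Big\{w(\CC)\colon S\subset\bigcup_{v\in\CC}[v]\Big\},\qquad\Phi(S)=\sup_k\sum_{|v|=k}\phi(S\cap[v]).
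\]
The function $\phi$ is bounded, monotone and countably subadditive, and it suffices to consider antichains $\CC$. We have
\begin{equation}\label{compare}
\HH^h_\infty(\pi S)\le\phi(S),\qquad\HH^h(\pi S)\le\Phi(S),\qquad\Phi(\wt A)\le M\HH^h(A).
\end{equation}
The first two inequalities hold because $\diam\pi[v]\le2^{2-|v|}$, and because only $v$ and its descendants are needed to compute $\phi(S\cap[v])$. For the third, suppose that $2^{2-k}\le\diam A'<2^{3-k}$. Then $\wt{A'}$ meets at most $M$ cylinders of level $k$, each of weight at most $h(\diam A')$. If $A'$ is a point, take $k$ large and use the continuity of $h$. Now apply this to the members $A'$ of a fine cover of $A$.

For $0<\theta<1$, let $S^\theta$ be the union of the cylinders $[v]$ with $\phi(S\cap[v])>\theta w(v)$.

\begin{lemma}\label{content}
The following hold for arbitrary subsets of $\Sigma$.
\begin{enumerate}
\item $\phi(S\cup R)+\phi(S\cap R)\le\phi(S)+\phi(R)$.
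\item If $S_j$ increases to $S$, then $\phi(S_j)\to\phi(S)$.
\item If compact sets $K_j$ decrease to $K$, then $\phi(K_j)\to\phi(K)$.
\item $\theta\phi(S^\theta)\le\phi(S)$.
\item If $R\cap S^\theta=\varnothing$, then $(1-\theta)\phi(R)\le\phi(S\cup R)-\phi(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For antichains $\CC,\CC'$, let $\CC\vee\CC'$ be the set of vertices of $\CC\cup\CC'$ with no proper ancestor in $\CC\cup\CC'$. Let $\CC\wedge\CC'$ consist of the other vertices of $\CC\cup\CC'$, together with $\CC\cap\CC'$. Then
\[
w(\CC\vee\CC')+w(\CC\wedge\CC')=w(\CC)+w(\CC').
\]
If $\CC$ covers $S$ and $\CC'$ covers $R$, then $\CC\vee\CC'$ covers $S\cup R$ and $\CC\wedge\CC'$ covers $S\cap R$.

(2) Choose antichains $\CC_j$ covering $S_j$ with $w(\CC_j)\le\phi(S_j)+\epsilon2^{-j}$. Put $\mathcal D_1=\CC_1$ and $\mathcal D_j=\mathcal D_{j-1}\vee\CC_j$. Since $\mathcal D_{j-1}\wedge\CC_j$ covers $S_{j-1}$, the identity above gives
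\[
w(\mathcal D_j)-\phi(S_j)\le w(\mathcal D_{j-1})-\phi(S_{j-1})+\epsilon2^{-j}.
\]
So $w(\mathcal D_j)\le\phi(S_j)+\epsilon$. The vertices of $\bigcup_j\CC_j$ with no proper ancestor in this union cover $S$. Any finite set of them lies in $\mathcal D_j$ for large $j$. Hence $\phi(S)\le\lim\phi(S_j)+\epsilon$.

(3) A cover of $K$ is open, so it covers $K_j$ for large $j$.

(4) Call $v$ heavy if $\phi(S\cap[v])>\theta w(v)$. Let $\CC$ be an antichain covering $S$. Consider the heavy vertices $v\notin\CC$ that have no heavy proper ancestor and no ancestor in $\CC$. The members of $\CC$ descending from such a $v$ cover $S\cap[v]$, so their total weight exceeds $\theta w(v)$. Replace them by $v$. The result covers $S^\theta$ and has weight at most $w(\CC)/\theta$.

(5) Let $\CC$ cover $S\cup R$, and let $\CC'$ consist of those $v\in\CC$ for which $[v]$ meets $R$. No member of $\CC'$ is heavy. Hence
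\[
\phi(S)\le w(\CC\setminus\CC')+\theta w(\CC')=w(\CC)-(1-\theta)w(\CC')\le w(\CC)-(1-\theta)\phi(R).\qedhere
\]
\end{proof}

\begin{lemma}\label{doubling}
Let $\mu$ be doubling and $0<r<1$. Let $\{x_j\}$ be an $r/4$-net of $X$, let $P_j=B(x_j,r/8)$, and put
\[
b_h(F,r)=\sum_j\mu(P_j)\,\HH^h_\infty\big(F\cap B(x_j,r/2)\big).
\]
Then $b_h(F,r)\le a_h(F,r)\le a_h(F,8r)\le Cb_h(F,r)$, with $C$ independent of $F$ and $r$. If $\mu$ is Ahlfors $s$-regular, these quantities are comparable to $r^s\HH^h_r(F)$.
\end{lemma}

\begin{proof}
The balls $P_j$ are disjoint, and $B(x,r)\supset B(x_j,r/2)$ for $x\in P_j$. This gives the first inequality. The ball $B(x,8r)$ is covered by those $B(x_j,r/2)$ for which $x\in B(x_j,9r)$, and $\mu(B(x_j,9r))\le C\mu(P_j)$. This gives the last one. Finally,
\[
\HH^h_r(F)\le\sum_j\HH^h_\infty\big(F\cap B(x_j,r/2)\big)\le M\HH^h_r(F).
\]
Here the left side holds because a subset of a ball can be covered by subsets of that ball. The right side holds because a set of diameter at most $r$ meets at most $M$ of the balls.
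\end{proof}

\subsection{The content of the covered part}

For a $\sigma$-ideal $\JJ$ of subsets of $X$, put
\[
\phi_\JJ(S)=\min_{Z\in\JJ}\phi(S\setminus\wt Z).
\]
We call $\JJ$ \emph{admissible for $h$} if, for every $S\subset\Sigma$ and $N\ge1$,
\[
\phi(S\cap\wt U_N)\ge\phi_\JJ(S)\quad\text{almost surely.}
\]
Let $\mathcal W$ be the countable family of finite unions of members of a countable base of $X$.

\begin{proposition}\label{key}
In each of the cases {\rm(i)--(iii)}, the ideal $\JJ_h$ is admissible for $h$.
\end{proposition}

\begin{proof}
Fix $S$, $N$ and $0<\theta<1$. For $A,V\subset X$ put
\[
\psi(V)=\phi(S\cap\wt V),\qquad\Delta(A\mid V)=\psi(V\cup A)-\psi(V).
\]
The quantity $\Delta(A\mid V)$ increases with $A$. By Lemma \ref{content}(1) it decreases as $V$ increases. By Lemma \ref{content}(2), the value of $\psi$ on an open set is the supremum of its values on compact subsets. So $\psi$ of a union of open balls and a fixed open set is lower semicontinuous in the centres. This gives all the measurability needed below.

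Define $F_V=\pi\big(S\setminus(S\cap\wt V)^\theta\big)$. By \eqref{compare} and Lemma \ref{content}(5),
\begin{equation}\label{gain}
(1-\theta)\,\HH^h_\infty(F_V\cap A)\le\Delta(A\mid V)\qquad\text{for all }A\subset X .
\end{equation}
Also $S\setminus\wt F_V\subset(S\cap\wt V)^\theta$. So if $F_V\in\JJ_h$, then Lemma \ref{content}(4) gives $\theta\phi_{\JJ_h}(S)\le\psi(V)$. Since $\theta$ may tend to $1$ along a sequence, it suffices to prove that
\[
F_{U_N}\in\JJ_h\quad\text{almost surely.}
\]
Let $u_n=\EE\,\psi(U_n)$. This is a bounded non-increasing sequence.

\smallskip
\emph{Case} (i). For $n\ge N$, the centre $\xi_n$ is independent of $U_{n+1}$, and $U_{n+1}\subset U_N$. Hence
\[
u_n-u_{n+1}=\EE\int\Delta(B(x,\ell_n)\mid U_{n+1})\,d\mu(x)\ge\EE\int\Delta(B(x,\ell_n)\mid U_N)\,d\mu(x).
\]
The left side is summable. So $\sum_{n\ge N}\int\Delta(B(x,\ell_n)\mid U_N)\,d\mu(x)<\infty$ almost surely. By \eqref{gain}, $\sum_na_h(F_{U_N},\ell_n)<\infty$ almost surely.

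\smallskip
\emph{Case} (ii). A doubling measure gives each ball of radius $r<1$ a mass at least $cr^{s}$, for some $c,s>0$. So, for a large constant $K$, the non-decreasing integers $g_n=\lceil K\log(1/\ell_n)\rceil$ satisfy $C\rho^{g_n}\le\frac12\mu(B(x,\ell_n/8))$ for all $x$. Take $x_j$ and $P_j$ from Lemma \ref{doubling} with $r=\ell_n$. By \eqref{expmix} and stationarity,
\[
\PP(\xi_n\in P_j\mid\xi_{n+g_n},\xi_{n+g_n+1},\dots)\ge\tfrac12\mu(P_j)\quad\text{almost surely.}
\]
Therefore, for $n\ge N$,
\begin{align*}
u_n-u_{n+g_n}&\ge\EE\,\Delta(B_n\mid U_{n+g_n})
\ge\EE\sum_j\mathbf 1_{P_j}(\xi_n)\,\Delta\big(B(x_j,\ell_n/2)\mid U_{n+g_n}\big)\\
&\ge\frac12\,\EE\sum_j\mu(P_j)\,\Delta\big(B(x_j,\ell_n/2)\mid U_N\big).
\end{align*}
On the other hand,
\[
\sum_{n\ge N}\frac{u_n-u_{n+g_n}}{g_n}=\sum_{m\ge N}(u_m-u_{m+1})\sum_{n\colon N\le n\le m<n+g_n}\frac1{g_n}\le u_N .
\]
Indeed, if $n_0$ is the least index in the inner sum, that sum has at most $g_{n_0}$ terms, each at most $1/g_{n_0}$. With \eqref{gain} we get $\sum_nb_h(F_{U_N},\ell_n)/g_n<\infty$ almost surely. By Lemma \ref{doubling}, $F_{U_N}\in\LL_h$ almost surely.

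\smallskip
\emph{Case} (iii). Let $\tau$ be the shift on $X^{\N}$. For $W\in\mathcal W$ put $L_W=\lim_m\psi(W\cup U_m)$. As the radii do not increase, $U_{m+1}(\omega)\subset U_m(\tau\omega)$. Hence $L_W\le L_W\circ\tau$. The two sides have the same finite mean, so by ergodicity $L_W$ is almost surely a constant $c_W$.

Let $\Omega_0$ be the set of full measure on which $L_W=c_W$ for all $W\in\mathcal W$. Fix $\omega\in\Omega_0$ and put $V=U_N(\omega)$. If $W\subset V$, then $c_W=L_W(\omega)\le\psi(V)$. So for every $\omega'\in\Omega_0$,
\[
\lim_m\Delta(U_m(\omega')\mid V)\le\lim_m\Delta(U_m(\omega')\mid W)=c_W-\psi(W)\le\psi(V)-\psi(W).
\]
By Lemma \ref{content}(2), the right side is arbitrarily small for suitable $W\subset V$. Now \eqref{gain} gives $\HH^h_\infty(F_V\cap U_m(\omega'))\to0$ for all $\omega'\in\Omega_0$. Thus $F_V\in\NN_h$.
\end{proof}

\subsection{Hausdorff measure and packing dimension}

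\begin{proposition}\label{measure}
If $\JJ$ is admissible for $h$ and $G$ is analytic, then $\HH^h(E\cap G)\ge\HH^h(G\mid\JJ)$ almost surely.
\end{proposition}

\begin{proof}
\emph{Step 1.} We show that for every analytic $S\subset\Sigma$,
\begin{equation}\label{step1}
\phi(S\cap\wt E)\ge\phi_\JJ(S)\quad\text{almost surely.}
\end{equation}
We may assume $S=\chi(\N^{\N})$ with $\chi$ continuous. For a finite, possibly empty, sequence $\mathbf m=(m_1,\dots,m_j)$, let
\[
S_{\mathbf m}=\chi\big(\{y\colon y_i\le m_i\text{ for }i\le j\}\big).
\]
There are countably many sets $S_{\mathbf m}\cap K$ with $K$ clopen. So a single $Z\in\JJ$ attains the minimum in $\phi_\JJ(S_{\mathbf m}\cap K)$ for all of them. Put $R_{\mathbf m}=S_{\mathbf m}\setminus\wt Z$. Then $\phi_\JJ(R_{\mathbf m}\cap K)=\phi(R_{\mathbf m}\cap K)$. By admissibility, almost surely,
\begin{equation}\label{full}
\phi(R_{\mathbf m}\cap K\cap\wt U_N)=\phi(R_{\mathbf m}\cap K)\qquad\text{for all }\mathbf m,\ K,\ N .
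\end{equation}

Fix such an outcome and a number $c<\phi_\JJ(S)$. We construct integers $m_j$ and clopen sets $\Sigma=K_0\supset K_1\supset\cdots$ such that $K_j\subset\wt U_j$ for $j\ge1$ and
\[
\phi(R_{(m_1,\dots,m_j)}\cap K_j)>c .
\]
The inequality holds for $j=0$. Suppose that it holds for $j$. Write $\wt U_{j+1}$ as an increasing union of clopen sets $L_i$. The sets $R_{(m_1,\dots,m_j,i)}\cap K_j\cap L_i$ increase to $R_{(m_1,\dots,m_j)}\cap K_j\cap\wt U_{j+1}$, which has content greater than $c$ by \eqref{full}. By Lemma \ref{content}(2) we can take $m_{j+1}=i$ and $K_{j+1}=K_j\cap L_i$ with $i$ large.

The set $K=\bigcap_j\big(\overline{S_{(m_1,\dots,m_j)}}\cap K_j\big)$ lies in $\wt E$, and $\phi(K)\ge c$ by Lemma \ref{content}(3). It also lies in $S$. Indeed, each $\sigma\in K$ is a limit of points $\chi(y^{(j)})$ with $y^{(j)}_i\le m_i$ for $i\le j$. A diagonal argument gives a convergent subsequence of $\{y^{(j)}\}$, and $\chi$ maps its limit to $\sigma$. This proves \eqref{step1}.

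\smallskip
\emph{Step 2.} Apply \eqref{step1} to all the sets $\wt G\cap[v]$, and let $Z\in\JJ$ attain all the corresponding minima. By \eqref{compare}, almost surely,
\begin{equation}\label{step2}
M\HH^h(E\cap G)\ge\Phi(\wt G\cap\wt E)\ge\Phi(\wt G\setminus\wt Z)\ge\HH^h(G\setminus Z)\ge\HH^h(G\mid\JJ).
\end{equation}
This finishes the proof if $m:=\HH^h(G\mid\JJ)$ is infinite.

\smallskip
\emph{Step 3.} Suppose $m<\infty$. Take $Z\in\JJ$ with $\HH^h(G\setminus Z)=m$, and a Borel set $H\supset G\setminus Z$ with $\HH^h(H)=m$. The set $G_0=G\cap H$ is analytic, and $\lambda(A)=\HH^h(G_0\cap A)$ is a Borel measure of total mass $m$. For $W\in\mathcal W$ and $Z'\in\JJ$,
\[
m\le\HH^h\big(G\setminus(Z\cup Z')\big)\le\HH^h\big((G_0\cap W)\setminus Z'\big)+\lambda(X\setminus W).
\]
Thus $\HH^h(G_0\cap W\mid\JJ)\ge\lambda(W)$. Apply \eqref{step2} to the sets $G_0\cap W$. Almost surely, $M\lambda(E\cap W)\ge\lambda(W)$ for all $W\in\mathcal W$. This inequality extends to open sets, and then to Borel sets by outer regularity. Taking $X\setminus E$ in place of $W$ gives $\lambda(X\setminus E)=0$. Hence $\HH^h(E\cap G)\ge\lambda(E)=m$.
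\end{proof}

\begin{lemma}\label{baire}
Let $\JJ$ be a $\sigma$-ideal such that each $F\notin\JJ$ almost surely meets infinitely many $B_n$. If $G\notin\JJ$ is analytic, then almost surely $E\cap G\ne\varnothing$ and $\dimp(E\cap G)\ge\dimp(G\mid\JJ)$.
\end{lemma}

\begin{proof}
Let $t<\dimp(G\mid\JJ)$, where $t$ may be negative. Let $\mathcal K$ be the $\sigma$-ideal generated by $\JJ$ and the sets of packing dimension at most $t$. Then $G\notin\mathcal K$. Write $G=\chi(\N^{\N})$ with $\chi$ continuous. Remove from $\N^{\N}$ all basic open sets $O$ with $\chi(O)\in\mathcal K$. The remaining set $Y$ is closed and nonempty, and $\chi(O\cap Y)\notin\mathcal K$ for each basic open set $O$ meeting $Y$.

By the hypothesis, almost surely every $Y\cap\chi^{-1}(U_N)$ is open and dense in $Y$. Then $Y\cap\chi^{-1}(E)$ is residual in $Y$, and so $E\cap G\ne\varnothing$.

Suppose that closed sets $C_1,C_2,\dots$ cover $E\cap G$. By Baire's theorem some $\chi^{-1}(C_i)$ contains a nonempty set $O\cap Y$. Then $C_i\notin\mathcal K$, so its upper box dimension exceeds $t$. The packing dimension is the infimum, over countable closed covers, of the supremum of the upper box dimensions \cite{Tri}. Hence $\dimp(E\cap G)\ge t$. Let $t$ increase to $\dimp(G\mid\JJ)$ along a sequence.
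\end{proof}

\begin{proof}[Proof of Theorem \ref{gen1}]
If $\sum_na_h(F,\ell_n)<\infty$, then $\sum_n\HH^h_\infty(F\cap B_n)<\infty$ almost surely. Hence $\II_h\subset\NN_h$. If $Z\in\NN_h$, then almost surely $\HH^h_\infty(E\cap Z)=0$, and so $\HH^h(E\cap Z)=0$. For $h\equiv1$ this means $E\cap Z=\varnothing$. These facts give \eqref{upper}.

The first inequality in \eqref{lower} follows from Propositions \ref{key} and \ref{measure}. For $h\equiv1$, the content $\phi$ equals $1$ on every nonempty set. So the admissibility of $\JJ_0$, applied to $S=\wt F$, is the hypothesis of Lemma \ref{baire}. This gives the second inequality, which is trivial when $G\in\JJ_0$.
\end{proof}

\section{Proof of Theorem \ref{gen2}}

Rapid mixing controls only pair correlations, so Proposition \ref{key} is not available. We compare $E$ with a sparser independent covering set instead. By a \emph{random analytic set} we mean a family $A(\omega)\subset X$, indexed by a Polish probability space $\Omega$, whose graph is analytic in $\Omega\times X$. Covering sets are examples.

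\begin{lemma}\label{transfer}
Let $A$ and $A'$ be random analytic sets. Suppose that $A$ almost surely hits every analytic set that $A'$ hits with positive probability. Let $G$ be analytic and $t>0$. Then $\dimh(A'\cap G)\le t$ almost surely, or $\dimh(A\cap G)\ge t$ almost surely.
\end{lemma}

\begin{proof}
Keep each edge of the tree independently with probability $2^{-t}$, independently of $A$ and $A'$. Let $\Gamma$ be the image under $\pi$ of the set of surviving rays. For an analytic set $Y\subset X$,
\begin{equation}\label{perc}
\PP(\Gamma\cap Y\ne\varnothing)=0\ \text{ if }\dimh Y<t,\qquad\PP(\Gamma\cap Y\ne\varnothing)>0\ \text{ if }\dimh Y>t .
\end{equation}
The first statement follows from \eqref{compare} and a union bound. For the second we may take $Y$ compact, by \cite{How}. By \eqref{compare}, $\wt Y$ is then the boundary of a subtree with branching number greater than $2^t$. Percolation survives with positive probability when its parameter exceeds the reciprocal of the branching number \cite[Theorem 6.2]{Lyo}.

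The events $\{A\cap G\cap\Gamma\ne\varnothing\}$ and $\{A'\cap G\cap\Gamma\ne\varnothing\}$ are analytic in the product space, so Fubini's theorem applies to them. If the second has probability $0$, then \eqref{perc} gives $\dimh(A'\cap G)\le t$ almost surely. Otherwise there is a set of $\Gamma$ of positive probability for which $A'$ hits $G\cap\Gamma$ with positive probability. For each such $\Gamma$, the set $A$ hits $G\cap\Gamma$ almost surely. So, for almost every $A$, the set $\Gamma$ hits $A\cap G$ with positive probability. By \eqref{perc}, $\dimh(A\cap G)\ge t$ almost surely.
\end{proof}

Let $q_k=\#\{n\colon\ell_n\ge2^{-k}\}$. Under (b) we have $q_k=2^{(\alpha+o(1))k}$.

\begin{lemma}\label{bc}
Let the process be rapidly mixing, and assume {\rm(a)} or {\rm(b)}. Let $F\subset X$ and $\epsilon>0$. If $q_k\,\mu(F(2^{-k-2}))\ge2^{\epsilon k}$ for infinitely many $k$, then almost surely $F$ meets infinitely many $B_n$.
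\end{lemma}

\begin{proof}
Take such a $k$ and put $r=2^{-k}$. Let $f$ be the sum of the functions $f_{x,r}$ over an $r/4$-net of $F$, and let $\bar f=\int f\,d\mu$. Then
\[
\mathbf 1_{F(r/4)}\le f\le M\mathbf 1_{F(r)} .
\]
The variable $Y_k=\sum_{n\colon\ell_n\ge r}f(\xi_n)$ has mean $q_k\bar f\ge2^{\epsilon k}$. Moreover $\bar f\ge c2^{-Kk}$ for some constants $c,K>0$. Under (a) this holds because $F(r/4)$ contains a ball of radius $r/4$. Under (b) it holds because $\bar f\ge1/q_k$.

Put $g=\lceil2^{\epsilon k/2}\rceil$. We bound $\Cov(f(\xi_m),f(\xi_n))$ by $M\bar f$ when $|m-n|\le g$, and by $C_p'r^{-\kappa-2d_0}|m-n|^{-p}$ otherwise. For $p>1$ this gives
\[
\frac{\operatorname{Var}Y_k}{(\EE Y_k)^2}\le\frac{(2g+1)M}{q_k\bar f}+\frac{C_p''\,2^{(\kappa+2d_0)k}g^{1-p}}{q_k\bar f^{\,2}} .
\]
If $p$ is large enough, both terms tend to $0$ along the chosen values of $k$. By Chebyshev's inequality, $Y_k\ge2^{\epsilon k-1}$ with probability tending to $1$. The number of balls $B_n$ meeting $F$ is at least $Y_k/M$, so it is almost surely infinite.
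\end{proof}

\begin{proof}[Proof of Theorem \ref{gen2}]
For $t,\eta>0$ we have
\begin{equation}\label{scale}
a_t(F,r)\le(2r)^t,\qquad a_{t+\eta}(F,r)\le(2r)^\eta a_t(F,r).
\end{equation}
So $\II_t$ increases with $t$, and \eqref{upper} gives $\dimh(E\cap G)\le D(G)$ almost surely. For independent centres the reverse inequality follows from Theorem \ref{gen1}(i).

Now let the process be rapidly mixing, and let $t,\epsilon>0$ satisfy $t+3\epsilon<D(G)$. Form a new sequence of radii by listing $2^{-k-2}$ exactly $\lfloor2^{-2\epsilon k}q_k\rfloor$ times, for $k=1,2,\dots$. Let $\II'_h$ be the ideals of this sequence. Let $E'$ be its covering set, with independent centres of law $\mu$.

We claim that $\II_t'\subset\II_{t+3\epsilon}$. Suppose that the series defining $\II'_t$ converges for $F$. By the first bound in \eqref{scale} the integer parts can be removed, so
\begin{equation}\label{aux}
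\sum_k2^{-2\epsilon k}q_k\,a_t(F,2^{-k-2})<\infty .
\end{equation}
Group the indices $n$ according to $2^{-k}\le\ell_n<2^{1-k}$. The second bound in \eqref{scale} gives
\[
\sum_na_{t+3\epsilon}(F,\ell_n)\le C\sum_k2^{-3\epsilon k}q_k\,a_t(F,2^{1-k}).
\]
Under (a), the right side is finite by \eqref{aux} and Lemma \ref{doubling}. Under (b), replace $k$ by $k+3$, and use \eqref{aux} with the bound $q_{k+3}\le2^{\epsilon k}q_k$ for large $k$. The claim follows.

Hence $G\notin\II'_t$, and in particular the new sequence is infinite. By Theorem \ref{gen1}(i), $\dimh(E'\cap G)\ge t$ almost surely.

If $F\notin\II'_0$, then $\sum_k2^{-2\epsilon k}q_k\,\mu(F(2^{-k-2}))=\infty$, so Lemma \ref{bc} applies to $F$. By Lemma \ref{baire}, $E$ almost surely hits every analytic set outside $\II'_0$. By \eqref{upper}, these include all analytic sets that $E'$ hits with positive probability. Lemma \ref{transfer}, applied with exponents increasing to $t$, gives $\dimh(E\cap G)\ge t$ almost surely. Finally let $t$ increase to $D(G)$.
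\end{proof}

\begin{remark}\label{double}
Under (b), doubling the radii does not change $D(G)$. Indeed, if $\sum_na_t(F,\ell_n)<\infty$, then $q_ka_t(F,2^{-k})$ is bounded. Since $q_k/q_{k-2}=2^{o(k)}$, for every $\epsilon>0$ we get
\[
\sum_na_{t+\epsilon}(F,2\ell_n)\le C\sum_k2^{-\epsilon k}q_k\,a_t(F,2^{2-k})<\infty .
\]
\end{remark}

\section{Sharpness of the results}

In the first two examples $X=\{0,1\}^{\N}$, with $d(x,y)=2^{-\min\{i\colon x_i\ne y_i\}}$, and $\mu$ is the uniform measure. Balls of radius $2^{-k}$ are cylinders of length $k$, and $\mu$ is Ahlfors $1$-regular. The shift $T$ is exponentially mixing with $\rho=1/2$.

\subsection{The logarithmic factor}\label{logsharp}

\begin{proposition}
Let $\eta$ be a positive function with $\eta(r)\log(1/r)\to\infty$ as $r\to0$. There are non-increasing radii $\ell_n\to0$ and a compact set $G$ with the following two properties. The set $G$ is not a countable union of sets $F$ with $\sum_n\eta(\ell_n)\mu(F(\ell_n))<\infty$. For the shift, $E(x)\cap G=\varnothing$ for $\mu$-a.e.\ $x$.
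\end{proposition}

\begin{proof}
Put $k_0=0$ and $k_j=k_{j-1}+2m_j$, where $m_j\ge j$ is so large that
\[
\eta(2^{-k_j})\,m_j\ge j^22^{k_{j-1}+1}.
\]
Let $G$ consist of the sequences that, for every $j$, have $m_j$ consecutive zeros among the positions in $(k_{j-1},k_j]$. The $j$th condition has probability at least $m_j2^{-m_j-1}$. To see this, consider the $m_j$ disjoint events that the $i$th digit of the block is $1$ and is followed by $m_j$ zeros, for $1\le i\le m_j$. As radii, list $2^{-k_j}$ exactly $n_j=\lceil j^{-2}2^{m_j}\rceil$ times, for $j=1,2,\dots$.

Suppose that $G=\bigcup_iF_i$. By Baire's theorem some $\overline{F_i}$ contains a nonempty relatively open subset of $G$. For all large $j$ it follows that
\[
\mu(F_i(2^{-k_j}))\ge2^{-k_{j-1}}m_j2^{-m_j-1}.
\]
So the $j$th group of radii contributes at least $1$ to the series of $F_i$, and that series diverges.

If a ball of the $j$th group meets $G$, then $x$ has $m_j$ consecutive zeros starting at one of $n_j+m_j$ given positions. This has probability at most $(n_j+m_j)2^{-m_j}$, which is summable in $j$. The Borel--Cantelli lemma completes the proof.
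\end{proof}

Take $\eta\equiv1$. Then independent centres hit $G$ almost surely, while typical orbits miss it. So no criterion involving only $\mu$, $\{\ell_n\}$ and $G$ decides the hitting problem for all exponentially mixing processes.

\subsection{Polynomial mixing is not enough}

An \emph{$L$-block process} is defined as follows. Cut the integers into consecutive intervals of length $L$, with a uniformly random offset. Give the intervals independent, identically distributed values in $\{0,1\}$. This process is stationary, and its value at time $m$ is independent of its values from time $m+L$ on.

Fix $p>1$. Let the $j$th digits of the $\xi_n$ form a $\lceil2^{j/p}\rceil$-block process with fair values, independently for different $j$. With $k=\lfloor p\log_2n\rfloor$, the first $k$ digits of $\xi_1$ are independent of $\xi_{n+1},\xi_{n+2},\dots$. So \eqref{expmix} holds with $2^{-k}\le2n^{-p}$ in place of $C\rho^n$.

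Choose an integer $u$ and a number $\alpha$ with $1/u<\alpha<1/p$. Let $\ell_n=n^{-1/\alpha}$ and
\[
G=\{x\colon x_j=0\text{ whenever }u\text{ divides }j\}.
\]
Then $\dimh G=\dimp G=1-1/u$, so $D(G)=\alpha-1/u>0$.

Suppose that $B_n$ meets $G$ for some $n\in[2^i,2^{i+1})$. Then, for each multiple $j$ of $u$ in $[pi,i/\alpha]$, the $j$th digit vanishes at some time in this window. The window meets at most two blocks of that digit. So these events have probability at most $3/4$, and they are independent. Their number grows linearly in $i$. By the Borel--Cantelli lemma, $E\cap G=\varnothing$ almost surely. Thus no fixed polynomial rate suffices in Theorem \ref{gen2}, or even in \eqref{old}.

\subsection{The alternative (a)--(b) cannot be omitted}

Let $X=[0,\frac12]^2$ with the maximum metric, and let $G=[0,\frac12]\times\{0\}$. For $k\ge2$ put
\[
p_k=c2^{-10^k},\qquad n_k=\lceil8^k/p_k\rceil,\qquad\delta_k=e^{-n_k},
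\]
where $c$ is chosen so that $\sum p_k=1$. Let $\beta^k$ be an $n_k$-block process that equals $0$ with probability $2^{-k}$. Let $\zeta_n$ be uniform on $[0,\frac12]$, and let $\PP(J_n=k)=p_k$. All of these are independent. Put
\[
\xi_n=\big(\zeta_n,\ 4^{-J_n}+\delta_{J_n}\beta_n^{J_n}\big).
\]
As radii, list $4^{-k}+\delta_k$ exactly $n_k$ times, for $k=2,3,\dots$.

Deleting the terms $\delta_k\beta^k$ with $n_k>n$ moves $\xi_1$ and $\xi_{1+n}$ by at most $e^{-n}$ and makes them independent. So correlations of Lipschitz functions decay exponentially, and the process is rapidly mixing.

For $y\in G$ we have $n_k\,\mu(B(y,4^{-k}+\delta_k))\ge1$. Hence independent centres cover Lebesgue almost all of $G$ infinitely often, and $D(G)=1$. But a ball $B_n$ of the $k$th group meets $G$ only if $J_n>k$ or $\beta^k_n=0$. The probability that this happens for some $n$ in the group is at most $n_k\sum_{j>k}p_j+2^{1-k}$, which is summable. So $E\cap G=\varnothing$ almost surely.

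\section{Applications}

\subsection{Dynamical systems}

The Gauss map, the $\beta$-transformations and the map $x\mapsto3x\bmod1$ on the middle-third Cantor set are exponentially mixing for their natural Ahlfors regular measures; see \cite[Section 6]{HLX}. Theorems \ref{dyn1}--\ref{dyn3} apply to all three. Gibbs measures of H\"older potentials for mixing Anosov diffeomorphisms have exponential decay of correlations for H\"older observables \cite{Bow}. So Theorem \ref{dyn1}(b) applies to these invertible systems as well.

\subsection{Homogeneous sets}\label{homog}

For homogeneous sets no decomposition is needed. A related formula, for limsup random fractals on spherically symmetric trees, is due to Zhang \cite{Zha}.

\begin{corollary}\label{homcor}
In the setting of Corollary \ref{ahl}, let $G$ be compact. Suppose that $G$ carries a probability measure $\nu$ with $\nu(A)\le c/N_r(G)$ for all $0<r<1$ and all closed sets $A$ of diameter at most $r$. Then, for $\mu$-a.e.\ $x$,
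\[
\dimh(E(x)\cap G)=\inf\Big\{t>0\colon\sum_{n=1}^\infty\ell_n^s\inf_{0<r\le\ell_n}r^tN_r(G)<\infty\Big\}.
\]
\end{corollary}

\begin{proof}
Let $I=\inf_{0<r\le\delta}r^tN_r(G)$. Then $\HH^t_\delta(G)\le I$. Also $I\nu(A)\le c(\diam A)^t$ for every closed set $A$ of diameter at most $\delta$. Hence $c\HH^t_\delta(F)\ge I\nu^*(F)$ for every $F$, where $\nu^*$ is the outer measure. Any countable cover of $G$ has a member of positive outer measure, so Corollary \ref{ahl} gives the result.
\end{proof}

As an example, take the shift on $\{0,1\}^{\N}$ and $\ell_n=n^{-3/2}$, so that $s-\alpha=1/3$. Let $G$ consist of the sequences that vanish outside $\Lambda=\bigcup_{i\ge0}(4^i,2\cdot4^i]$. Then $\dimh G=1/3$ and $\dimp G=2/3$.

Put $f(j)=\#(\Lambda\cap\{1,\dots,j\})$. The series in Corollary \ref{homcor} is comparable to $\sum_k2^{-k/3}\inf_{j\ge k}2^{f(j)-tj}$. So its critical exponent is
\[
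\limsup_{k\to\infty}\ \inf_{j\ge k}\frac{f(j)-k/3}{j}.
\]
Write $k=z4^i$ with $1\le z<4$. For $z\le2$ the infimum is $\min\{\frac23-\frac2{3z},\,\frac13-\frac z{12}\}+o(1)$, the two values coming from $j=k$ and $j=4^{i+1}$. For $z\ge2$ it is at most $\frac16$. The maximum occurs at $z=2\sqrt3-2$. Hence, for $\mu$-a.e.\ $x$,
\[
\dimh(E(x)\cap G)=\frac{3-\sqrt3}{6}.
\]

\subsection{Limsup random fractals and fast times}

For $\gamma>0$, let $D_\gamma(G)$ be the infimum of those $t>0$ for which $G$ is a countable union of sets $F$ with $\HH^t_r(F)=O(r^{-\gamma})$ as $r\to0$.

\begin{corollary}
Let $X$ carry an Ahlfors $s$-regular measure, and let $0<\gamma<s$. Let $A$ be a random analytic set. Suppose that $A$ almost surely hits each analytic set of packing dimension greater than $\gamma$, and almost surely misses each one of packing dimension less than $\gamma$. Then for every analytic set $G$ we have $\dimh(A\cap G)=D_\gamma(G)$ almost surely.
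\end{corollary}

\begin{proof}
Let $E_\gamma$ be the covering set with independent centres and radii $n^{-1/(s-\gamma)}$. By Lemma \ref{doubling}, the series defining $\II_t$ converges if and only if $\sum_k2^{-\gamma k}\HH^t_{2^{-k}}(F)$ does. Taking $t=0$, Theorem \ref{gen1}(i) shows that $E_\gamma$ has the hitting properties assumed of $A$.

For $\eta>0$ we have $\HH^{t+\eta}_r\le r^\eta\HH^t_r$. Hence Theorem \ref{gen2} gives $\dimh(E_\gamma\cap G)=D_\gamma(G)$ almost surely. The same inequality gives $D_{\gamma+\eta}\le D_\gamma\le D_{\gamma+\eta}+\eta$. Apply Lemma \ref{transfer} to the pairs $(A,E_{\gamma+\eta})$ and $(E_{\gamma-\eta},A)$. Almost surely,
\[
D_{\gamma+\eta}(G)\le\dimh(A\cap G)\le D_{\gamma-\eta}(G).
\]
Now let $\eta\to0$.
\end{proof}

For a linear Brownian motion $W$ and $0<\lambda<1$, consider the set of fast times
\[
A=\Big\{t\in[0,1]\colon\limsup_{\delta\downarrow0}\frac{|W(t+\delta)-W(t)|}{\sqrt{2\delta\log(1/\delta)}}\ge\lambda\Big\}.
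\]
Khoshnevisan, Peres and Xiao \cite{KPX} proved that $A$ has the above hitting properties with $\gamma=\lambda^2$. Therefore the fast times in any analytic set $G\subset[0,1]$ almost surely have Hausdorff dimension $D_{\lambda^2}(G)$.

\end{document}
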